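\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Painlev\'e property and meromorphic traveling waves of the Lotka--Volterra competition system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diffusive Lotka--Volterra competition system is studied for arbitrary positive parameters and real wave speeds. All cases in which its traveling wave reduction has the Painlev\'e property are determined. Up to exchange of the species, there are three families with speed $0$ and six cases with speed $\pm5/\sqrt6$. The general solution is obtained in each case. All meromorphic traveling waves are also classified, except on four explicit curves and a discrete set in a plane of two effective parameters.
\end{abstract}

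\section{Introduction}

Two populations that disperse at random and share a resource are commonly described by the Lotka--Volterra competition system with diffusion. In dimensionless variables it reads
\begin{equation}\label{pde}
u_t=u_{xx}+u(1-u-\gamma_1v),\qquad v_t=d\,v_{xx}+\alpha v(1-v-\gamma_2u).
\end{equation}
Here $d$ and $\alpha$ are the ratios of the diffusion and growth rates, and $\gamma_1,\gamma_2$ measure the competition. We assume only that these four constants are positive. For a real speed $c$, the substitution
\[
u=6y(z),\qquad v=\frac{6d}{\alpha}\,w(z),\qquad z=x-ct
\]
gives
\begin{equation}\label{ode}
y''+c_1y'+a_1y=6y(y+qw),\qquad w''+c_2w'+a_2w=6w(py+w),
\end{equation}
where
\[
c_1=c,\quad c_2=\frac cd,\quad a_1=1,\quad a_2=\frac\alpha d,\quad p=\frac{\alpha\gamma_2}{d},\quad q=\frac{d\gamma_1}{\alpha}.
\]

The qualitative theory of these waves is well developed. Gardner \cite{Gardner} proved the existence of bistable fronts, and Ma, Xiao and Zhou \cite{MXZ} recently gave a criterion for their speed to vanish. Much less is known about solutions in closed form. Ablowitz and Zeppetella \cite{AZ} integrated the Fisher equation at the speed $5/\sqrt6$. Rodrigo and Mimura \cite{RM} and Hung \cite{Hung} constructed fronts of \eqref{pde} from hyperbolic tangents. Cherniha and Dutka \cite{CD} found waves in which $v$ is an affine function of $u$. Cherniha and Davydovych \cite{review} survey these results, each of which comes from an ansatz.

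Kudryashov and Zakharchenko \cite{KZ} applied the Painlev\'e test to the traveling wave equations for $d=1$ and $\gamma_1<1<\gamma_2$. They examined three configurations of Fuchs indices and concluded that the Painlev\'e property fails. They also obtained logistic and elliptic solutions for $\alpha=1$ and $\alpha=(1-\gamma_1)/(\gamma_2-1)$. Meng and Halburd \cite{MH} found all meromorphic solutions of a different Lotka--Volterra system, consisting of three first-order equations.

Our aim is to decide the Painlev\'e property of \eqref{ode} for all parameters, and to find its meromorphic solutions without an ansatz. Theorem~\ref{T1} states that the property holds exactly in the cases of Table~\ref{tab1}. Several of them lie in the range considered in \cite{KZ}, for example $d=\alpha=1$, $\gamma_1=1/3$, $\gamma_2=10/3$, $c=5/\sqrt6$. Theorem~\ref{T2} lists all meromorphic solutions when $(p,q)$ avoids an explicit exceptional set.

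\section{Painlev\'e analysis of the traveling wave system}

We say that \eqref{ode} has the \emph{Painlev\'e property} if every local solution extends to a meromorphic function on $\mathbb C$. In this section we derive necessary conditions from a weaker assumption: no solution is multivalued.

We use Painlev\'e's $\alpha$-method \cite{Ince}. Let a system and its initial data depend holomorphically on $\varepsilon$, and suppose there are no multivalued solutions for small $\varepsilon\ne0$. If the solution for $\varepsilon=0$ can be continued along a closed path, then so can the nearby solutions, and they return to their initial values. Hence every Taylor coefficient in $\varepsilon$ returns to its initial value.

We apply this to perturbations of initial data, and to the scaling $(y,w)(z)\mapsto\varepsilon^2(y,w)(\varepsilon z)$, which replaces $c_i,a_i$ by $\varepsilon c_i,\varepsilon^2a_i$. It follows that the limit system
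\begin{equation}\label{hom}
Z''=F(Z),\qquad Z=(U,V),\qquad F=\bigl(6U(U+qV),\ 6V(pU+V)\bigr)
\end{equation}
has no multivalued solutions. Also, the recursion for a Laurent series must be compatible at each Fuchs index, since otherwise a Taylor coefficient contains a logarithm.

\subsection*{Step 1. The speed}

For $w=0$ we have the Fisher equation, whose compatibility condition at the index $6$ is $c_1^2(36c_1^4-625a_1^2)=0$ \cite{AZ}. The same holds for $c_2,a_2$. So either $c=0$, or
\begin{equation}\label{ki}
c_i=5k_i,\qquad a_i=6k_i^2,\qquad \mu:=k_2/k_1=1/d>0 .
\end{equation}
Linearize about a solution $(y,0)$ with $y\sim z^{-2}$. The equation
\begin{equation}\label{var}
w''+c_2w'+a_2w=6p\,y\,w
\end{equation}
must have integer exponents at $z=0$. Together with the symmetric argument, this gives
\begin{equation}\label{tri}
6p=n_1(n_1+1),\qquad 6q=n_2(n_2+1),\qquad n_1,n_2\in\{1,2,\dots\}.
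\end{equation}

In case \eqref{ki} put $\xi=e^{-k_1z}$, $\theta=\xi\,d/d\xi$ and $n=n_1$, and take $y=k_1^2\xi^2/(\xi-1)^2$. Then \eqref{var} becomes
\[
(\theta-2\mu)(\theta-3\mu)w=\frac{n(n+1)\xi^2}{(\xi-1)^2}\,w .
\]
The function $\xi^{-2\mu}(\xi-1)^nw$ solves a hypergeometric equation with exponents $0$ and $2n+1$ at $\xi=1$. Its exponents at infinity are
\[
-n-\tfrac12(\mu\pm\nu),\qquad \nu=\sqrt{\mu^2+4n(n+1)} .
\]
There is no logarithm at $\xi=1$ only if one of these two numbers lies in $\{0,-1,\dots,-2n\}$. Since $\mu+\nu>2n$, this forces $\nu-\mu\le2n$. Then
\[
\nu+\mu=\frac{4n(n+1)}{\nu-\mu}\ge2n+2,
\]
so $\mu\ge1$. Exchanging the species gives $1/\mu\ge1$. Therefore
\begin{equation}\label{speed}
c=0\qquad\text{or}\qquad c^2=25/6,\quad d=\alpha=1 .
\end{equation}

\subsection*{Step 2. The coefficients $p$ and $q$}

Suppose $p=1$. System \eqref{hom} has a perturbation expansion
\[
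U=z^{-2}-\varepsilon qz^{-2}+\dots,\qquad V=\varepsilon z^{-2}+\varepsilon^2V_2+\dots,
\]
with $V_2''-6z^{-2}V_2=6(1-q)z^{-4}$. This produces a logarithm unless $q=1$. By symmetry, $p=1$ if and only if $q=1$. By \eqref{tri}, $pq=1$ is also possible only for $p=q=1$.

In the remaining cases \eqref{hom} has the solution $(A,B)z^{-2}$, where
\begin{equation}\label{AB}
A=\frac{1-q}{1-pq},\qquad B=\frac{1-p}{1-pq}.
\end{equation}
The matrix $F'(A,B)$ has the eigenvalues $12$ and $\lambda_3=6(A+B)$. The variational equation has solutions $z^r$ with $r(r-1)=\lambda_3$. Hence $\lambda_3=n_3(n_3+1)$ for an integer $n_3\ge0$.

Put $\lambda_1=6p$ and $\lambda_2=6q$. Since $\lambda_3-6=6(1-p)(1-q)/(1-pq)$, we have
\begin{equation}\label{dio}
\frac1{\lambda_1-6}+\frac1{\lambda_2-6}+\frac1{\lambda_3-6}=-\frac16 .
\end{equation}
This relation and its use in integrability problems are known from Maciejewski and Przybylska \cite{MP,Prz}.

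For $n=0,1,3,4,5,\dots$ the terms of \eqref{dio} take the values
\[
-\tfrac16,\quad -\tfrac14,\quad \tfrac16,\quad \tfrac1{14},\quad \tfrac1{24},\quad\dots
\]
If $n_3=0$, the other two terms must cancel, which is impossible because $n_1,n_2\ge1$. So at least one term equals $-\frac14$. Two such terms would require the third to be $\frac13$. Thus exactly one term is $-\frac14$, and the other two are positive with sum $\frac1{12}$. The larger of them lies in $[\frac1{24},\frac1{12})$, so it is $\frac1{24}$ or $\frac1{14}$. We obtain
\begin{equation}\label{triples}
\{\lambda_1,\lambda_2,\lambda_3\}=\{2,30,30\}\quad\text{or}\quad\{2,20,90\}.
\end{equation}

The field $F$ has three invariant lines, spanned by $(1,0)$, $(0,1)$ and $(A,B)$. Taking any two of these vectors as a basis gives a field of the form \eqref{hom} again, with the $\lambda_i$ permuted. Hence systems \eqref{hom} with the same triple are linearly equivalent.

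\subsection*{Step 3. Standing waves}

Let $c=0$. It remains to find the admissible $a_1,a_2$.

First let $p=q=1$. Put $y=\psi_1/2$ and $w=\psi_2/2$, and expand
\[
\psi_i=z^{-2}(1+f_{i1}z^2+f_{i2}z^4+\dots),\qquad 6(y+w)=6z^{-2}+e_0+e_1z^2+\dots .
\]
Let $E_i=e_0-a_i$, and let $\langle\cdot\rangle$ denote the mean over $i=1,2$. The recursion gives
\[
f_{i1}=-\frac{E_i}6,\quad f_{i2}=\frac{E_i^2}{24}-\frac{e_1}4,\quad e_0=\frac{a_1+a_2}4,\quad e_1=\frac{\langle E_i^2\rangle}{10}.
\]
The condition at the index $6$ is
\[
0=24\langle E_if_{i2}+e_1f_{i1}\rangle=\langle E_i^3\rangle-\langle E_i\rangle\langle E_i^2\rangle=-\tfrac18(a_1-a_2)^2(a_1+a_2).
\]
Hence $a_1=a_2$.

Now take one of the triples \eqref{triples}. We use some facts from Section~3, which does not depend on this step. Let $\Lambda$ be the set of $2\times2$ matrices $L$ such that, for every solution $Z$ of \eqref{hom}, all solutions of
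\begin{equation}\label{forced}
\delta''=F'(Z)\delta-LZ
\end{equation}
are single-valued. The $\alpha$-method shows that $0\in\Lambda$, so $\Lambda$ is a linear space. It also shows that $\operatorname{diag}(a_1,a_2)\in\Lambda$.

The space $\Lambda$ contains the plane $\mathcal S=\{F'(Z_0):Z_0\in\mathbb C^2\}$. Indeed, $F'(Z_0)Z=F'(Z)Z_0$, so $\delta=Z_0$ solves \eqref{forced} with $L=F'(Z_0)$. The off-diagonal entries of $F'(U_0,V_0)$ are $6qU_0$ and $6pV_0$. Thus $\mathcal S$ contains no nonzero diagonal matrix.

To determine $\Lambda$ we may choose coordinates with $p=1/3$ and $6q=10\sigma$, where $\sigma=3$ or $\sigma=2$. Substitute
\[
y=z^{-2}(1+y_1z+y_2z^2+\dots),\qquad w=z^{-1}(1+w_1z+w_2z^2+\dots)
\]
into \eqref{ode} with $c=0$ and arbitrary $a_1,a_2$. We get
\begin{gather*}
y_1=-\sigma,\qquad w_1=\sigma-3,\qquad y_2=\frac{5\sigma-\sigma^2}2+\frac{a_1}{12},\\
w_2=\frac{3\sigma^2-23\sigma+36}2-\frac{a_1}{12}+\frac{a_2}2,\qquad
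y_3=\frac{-\sigma^3+15\sigma^2-30\sigma}2-\frac{5\sigma a_2}{12}.
\end{gather*}
The coefficient $w_3$ is free, and its compatibility condition is
\begin{equation}\label{res}
-30(\sigma-2)(\sigma-3)(\sigma-9)+(2\sigma-9)a_1+(54-17\sigma)a_2=0 .
\end{equation}
For $a_1=a_2=0$ no logarithm can occur, so the series converge and give solutions $Z$ of \eqref{hom} with arbitrary $w_3$. The part of \eqref{res} that is linear in $a_1,a_2$ is the obstruction to a Laurent solution of \eqref{forced} with $L=\operatorname{diag}(a_1,a_2)$.

For $\sigma=3$ this obstruction is $3(a_2-a_1)$, so $\dim\Lambda\le3$. By Section~3.2, $\Lambda$ contains the identity matrix. Hence $\Lambda=\mathcal S\oplus\mathbb C\cdot\mathrm{Id}$.

For $\sigma=2$ a diagonal element of $\Lambda$ must satisfy $a_1=4a_2$. A second condition comes from the first integral $I$ in \eqref{IJ} below. Its velocity-dependent part is $\frac14U'^2+U'V'-2V'^2$. Along \eqref{forced}, the derivative of the first variation of $I$ is therefore
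\[
-a_1U(\tfrac12U'+V')-a_2V(U'-4V').
\]
The residue of this expression is $(a_2-a_1)\operatorname{res}(UV')$, and
\[
\operatorname{res}(UV')=-y_3+y_1w_2+2w_3=2(1+w_3).
\]
Choosing $w_3\neq-1$ gives $a_1=a_2$, and so $a_1=a_2=0$. Thus $\Lambda$ meets the diagonal matrices only in $0$, and $\Lambda=\mathcal S$.

Both descriptions of $\Lambda$ are independent of the linear coordinates. So for every pair $(p,q)$ coming from $\{2,30,30\}$ we must have $a_1=a_2$. For $\{2,20,90\}$ no positive $a_1,a_2$ are admissible. Since $a_1=a_2$ means $\alpha=d$, $p=\gamma_2$ and $q=\gamma_1$, we have proved the following.

\begin{proposition}\label{P1}
If \eqref{ode} has no multivalued solution, then its parameters are listed in Table~\ref{tab1}.
\end{proposition}

\begin{table}[ht]
\centering
\caption{Parameters for which \eqref{ode} has the Painlev\'e property. The pairs $\{\gamma_1,\gamma_2\}$ are unordered.}\label{tab1}
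\medskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}\hline
row & $c$ & $\alpha,\ d$ & $\{\gamma_1,\gamma_2\}$\\ \hline
1 & $0$ & $\alpha=d$ & $\{1,1\}$\\ \hline
2 & $0$ & $\alpha=d$ & $\{\frac13,5\},\ \{5,5\}$\\ \hline
3 & $\pm5/\sqrt6$ & $\alpha=d=1$ & $\{1,1\}$\\ \hline
4 & $\pm5/\sqrt6$ & $\alpha=d=1$ & $\{\frac13,5\},\ \{5,5\}$\\ \hline
5 & $\pm5/\sqrt6$ & $\alpha=d=1$ & $\{\frac13,\frac{10}3\},\ \{\frac13,15\},\ \{\frac{10}3,15\}$\\ \hline
\end{tabular}
\end{table}

The integer $m$ of \cite{KZ} is our $n_3$, and only $m=0,1,2$ were examined there. The pairs $\{\frac13,15\}$, $\{\frac13,5\}$ and $\{\frac13,\frac{10}3\}$ correspond to $m=4$, $5$ and $9$.

\section{General traveling wave solutions in the integrable cases}

All cases of Table~\ref{tab1} reduce to
\begin{equation}\label{red}
Z''+aZ=F(Z).
\end{equation}
In rows 1--2 we have $a=1$ and $Z=(y,w)$. In rows 3--5 the substitution of Ablowitz and Zeppetella,
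\begin{equation}\label{xi}
u=\xi^2U(\xi),\qquad v=\xi^2V(\xi),\qquad \xi=e^{-cz/5},
\end{equation}
gives \eqref{red} with $a=0$ and independent variable $\xi$. A meromorphic function of $\xi$ is meromorphic in $z$. By the linear equivalence in Step~2, it suffices to treat $(p,q)=(1,1)$, $(\frac13,5)$ and $(\frac13,\frac{10}3)$. In this section we write $z$ for the independent variable of \eqref{red}.

The next lemma allows us to work with generic initial data.

\begin{lemma}\label{L1}
If the solutions of \eqref{red} are meromorphic on $\mathbb C$ for all initial data outside a proper algebraic subset $\Sigma\subset\mathbb C^4$, then all solutions are.
\end{lemma}

\begin{proof}
Through any initial point draw a complex disc $|\tau|<1$ that meets $\Sigma$ at most at $\tau=0$. After shrinking the disc, a component $\varphi(z,\tau)$ of the solution is holomorphic for $|z|<\epsilon$, $|\tau|<1$. For each $\tau\ne0$ it extends meromorphically to all $z\in\mathbb C$.

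We use two classical theorems \cite{Siu}. By Rothstein's theorem, such an extension on every slice is jointly meromorphic, here on $\mathbb C\times\{0<|\tau|<1\}$. By Levi's theorem, a meromorphic function on a Hartogs figure extends to the full bidisc. So $\varphi$ is meromorphic on $\mathbb C\times\{|\tau|<1\}$. It is holomorphic near $(0,0)$, so its restriction to $\tau=0$ is meromorphic.
\end{proof}

\subsection{The case $p=q=1$}

The sum $S=U+V$ satisfies $S''+aS=6S^2$. It is either constant or equal to $\wp(z-z_0;a^2/12,g_3)+a/12$. Both $U$ and $V$ solve the linear equation $\psi''=(6S-a)\psi$. This is an equation with constant coefficients or a Lam\'e equation of index $2$, and all its solutions are meromorphic \cite{Ince}.

\subsection{The case $p=1/3$, $q=5$}

With $Y=U+3V$, system \eqref{red} becomes
\begin{equation}\label{HH}
Y''+aY=6Y^2-36V^2,\qquad V''+aV=2YV .
\end{equation}
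This is the H\'enon--Heiles system of Korteweg--de Vries type, whose integration is classical \cite{Fordy,CMV}. We recall it briefly.

The polynomial $\Phi(\lambda)=\lambda^2-(Y+\frac34a)\lambda+9V^2$ satisfies
\[
\Phi'''=4(2Y-a+\lambda)\Phi'+4Y'\Phi,
\]
where primes denote derivatives in $z$. Hence the quintic
\[
\Omega(\lambda)=\Phi'^2-2\Phi\Phi''+4(2Y-a+\lambda)\Phi^2=4\lambda^5-10a\lambda^4+\tfrac{33}4a^2\lambda^3+r_2\lambda^2+r_1\lambda
\]
does not depend on $z$. The coefficients $r_1,r_2$ are independent first integrals, so $\Omega$ has simple roots for generic data. The roots $\mu_1,\mu_2$ of $\Phi$ satisfy
\[
\sum_{j=1}^2\frac{\mu_j'}{\sqrt{\Omega(\mu_j)}}=0,\qquad \sum_{j=1}^2\frac{\mu_j\mu_j'}{\sqrt{\Omega(\mu_j)}}=-1 .
\]
By Jacobi inversion in genus two, $Y=\mu_1+\mu_2-\frac34a$ and $V^2=\mu_1\mu_2/9$ are meromorphic in $z$.

Suppose $V^2$ had odd order $r$ at some point $z_0$. The second equation of \eqref{HH} would give $Y\sim\frac18r(r-2)(z-z_0)^{-2}$, and this coefficient is neither $0$ nor $1$. The first equation would then give $r=-4$, a contradiction. So $V$ is meromorphic, and Lemma~\ref{L1} applies.

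\subsection{The case $p=1/3$, $q=10/3$}

Here $a=0$ and
\begin{equation}\label{G}
U''=6U^2+20UV,\qquad V''=2UV+6V^2 .
\end{equation}
Its triple $\{2,20,90\}$ is that of the integrable complex potential
\[
q_2^3+\tfrac12q_1^2q_2+\tfrac{i\sqrt3}{18}q_1^3
\]
listed by Hietarinta \cite{Hiet,MP}. The existence of two first integrals is therefore known. We need the general solution, and we now express it through four Weierstrass functions.

Put $T=U+4V$ and
\begin{gather*}
H=2UV'-VU',\qquad G=V'^2-V^2T,\\
K=U'V'-2UVT,\qquad M=U'^2-4U^2T .
\end{gather*}
These polynomials satisfy the identities
\[
V'H=2UG-VK,\qquad TH^2=K^2-MG,
\]
and \eqref{G} gives
\[
H'=K,\qquad G'=VH,\qquad K'=2(U+V)H,\qquad M'=-8UH .
\]
Let $\eta=K-2G$. Then $\eta'=2UH$ and $(H^2V)'=H(VK+2UG)=(G^2+G\eta)'$. So
\begin{equation}\label{IJ}
I=\eta+\tfrac14M,\qquad J=H^2V-G^2-G\eta
\end{equation}
are first integrals. Using the identity for $TH^2$, we get
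\begin{equation}\label{fg}
H^2V=f:=G^2+G\eta+J,\qquad H^2U=g:=\eta^2+4G\eta-4IG-4J .
\end{equation}
In particular, $HG'=f$, $H\eta'=2g$ and $H'=K=2G+\eta$.

Assume that $H\not\equiv0$ and $J(I^2-4J)\ne0$. This holds for generic data, since $(U,V,U',V')=(0,0,2,1)$ gives $I=1$ and $J=-1$. The equation
\begin{equation}\label{quartic}
m^4-6Jm^2+4IJm-3J^2=0
\end{equation}
has discriminant $-6912J^4(I^2-4J)^2$. So it has four distinct nonzero roots $m_1,\dots,m_4$. For each root $m$ define
\begin{equation}\label{N}
P=\frac{N}{3H^2},\qquad N=3G^2+(7G+\eta)m+m^2-\frac GJ\,m^3 .
\end{equation}

We claim that $P''=6P^2$. With $D=f\partial_G+2g\partial_\eta$ we have
\[
P''=\frac{(D-3K)(D-2K)N}{3H^4},
\]
so we must show that $(D-3K)(D-2K)N=2N^2$. This identity is homogeneous if $G,\eta,I,m$ have degree $1$ and $J$ has degree $2$. We may therefore scale so that $J=-m$. Then \eqref{quartic} gives $4I=m^2+6m-3$, and
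\begin{align*}
N={}&3G^2+m(m+7)G+m\eta+m^2,\\
(D-2K)N={}&-6G^3-3m(m+7)G^2-m(m+3)G\eta\\
&-2m^2(m+8)G-2m^2\eta-m^2(m-1).
\end{align*}
The operator $D-3K$ acts on the six monomials that occur as follows:
\begin{align*}
G^3&\mapsto-3G^4+3JG^2, & G^2&\mapsto-4G^3-G^2\eta+2JG,\\
G\eta&\mapsto3G^2\eta-8IG^2-8JG+J\eta, & G&\mapsto-5G^2-2G\eta+J,\\
\eta&\mapsto-\eta^2+2G\eta-8IG-8J, & 1&\mapsto-6G-3\eta .
\end{align*}
Collecting terms, we obtain
\begin{multline*}
18G^4+12m(m+7)G^3+12mG^2\eta+2m^2(m^2+14m+55)G^2\\
+4m^2(m+7)G\eta+2m^2\eta^2+4m^3(m+7)G+4m^3\eta+2m^4 .
\end{multline*}
This equals $2N^2$, which proves the claim.

Thus each root $m_j$ gives a function $P_j=\wp(z-z_j;0,g_{3,j})$ or $P_j\equiv0$, with constants fixed by the initial data. Let $\pi_0+\pi_1m+\pi_2m^2+\pi_3m^3$ be the cubic that takes the value $P_j$ at $m_j$. Its coefficients are constant linear combinations of $P_1,\dots,P_4$. By \eqref{N},
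\[
\pi_1=\frac{7G+\eta}{3H^2},\qquad \pi_2=\frac1{3H^2},\qquad \pi_3=-\frac{G}{3JH^2}.
\]
Together with \eqref{fg}, this gives the general solution of \eqref{G}:
\begin{equation}\label{gen}
G=-\frac{J\pi_3}{\pi_2},\quad \eta=\frac{\pi_1}{\pi_2}-7G,\quad U=3\pi_2\,g(G,\eta),\quad V=3\pi_2\,f(G,\eta).
\end{equation}
It is meromorphic, and Lemma~\ref{L1} covers the remaining initial data. Combining the three cases with Proposition~\ref{P1}, we obtain the first main result.

\begin{theorem}\label{T1}
Let $d,\alpha,\gamma_1,\gamma_2>0$ and $c\in\mathbb R$. System \eqref{ode} has the Painlev\'e property if and only if its parameters are listed in Table~\ref{tab1}. For all other parameters it has a multivalued solution. The general solution is expressed through Lam\'e functions in rows 1 and 3, through abelian functions of genus two in rows 2 and 4, and rationally through four Weierstrass functions in row 5.
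\end{theorem}

\subsection{Positive waves}

The integrable cases contain elementary positive waves. Let $d=\alpha=1$ and $\xi=\exp(-x/\sqrt6+5t/6)$.

The function $V=1/((\xi+\xi_1)(\xi+\xi_2))$ satisfies $V'^2=4V^3+(\xi_1-\xi_2)^2V^4$ in the variable $\xi$. Hence it solves \eqref{G} together with $U=(\xi_1-\xi_2)^2V^2$. After exchanging the species we find, for $\gamma_1=1/3$ and $\gamma_2=10/3$,
\begin{equation}\label{ex1}
u=\frac{\xi^2}{(\xi+\xi_1)(\xi+\xi_2)},\qquad v=\frac{(\xi_1-\xi_2)^2\xi^2}{(\xi+\xi_1)^2(\xi+\xi_2)^2},\qquad \xi_2>\xi_1>0 .
\end{equation}
This wave connects $(1,0)$ to $(0,0)$. When $\xi_2\gg\xi_1$, the weaker species occupies a band of width about $\sqrt6\,\ln(\xi_2/\xi_1)$, which travels ahead of the stronger one.

For $a=0$, system \eqref{HH} has the solution $Y=-(\ln(z^3-\xi_2^3))''$, $V=z/(z^3-\xi_2^3)$. When $p=q=5$, three times the sum of the two components and their difference satisfy \eqref{HH}. So for $\gamma_1=\gamma_2=5$, with $\zeta=\xi+\xi_1$, we get
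\begin{equation}\label{ex2}
u=\frac{\xi^2\zeta(2\zeta^3+\xi_2^3)}{2(\zeta^3-\xi_2^3)^2},\qquad v=\frac{3\xi_2^3\,\xi^2\zeta}{2(\zeta^3-\xi_2^3)^2},\qquad \xi_1>\xi_2>0 .
\end{equation}
Both families retain a shape parameter after translations are factored out.

\section{Meromorphic traveling wave solutions}

We now look for individual meromorphic solutions of \eqref{ode}, under the following assumptions:
\begin{itemize}
\item[(a)] $p\ne1/3$, $q\ne1/3$ and $pq\ne1$;
\item[(b)] if $c_1=c_2$, then $(3-p)(3-q)\ne4$;
\item[(c)] $6p$ and $6q$ do not both belong to $\{n(n+1):n=3,4,\dots\}$.
\end{itemize}
Let $(y,w)$ be a nonconstant meromorphic solution with $yw\not\equiv0$. Both components are then nonconstant. We follow the approach of \cite{MH}, constructing small functions from Laurent series. The facts used from Nevanlinna theory are in \cite{Laine}.

\subsection{Poles and small functions}

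Since $pq\ne1$, both $y$ and $w$ are linear combinations of
\begin{equation}\label{logs}
1,\quad y'/y,\quad y''/y,\quad w'/w,\quad w''/w .
\end{equation}
So all poles are at most double. Place a pole at $z=0$. Let $\ell_1,\ell_2$ be the orders of $y,w$ there, and let $A_0,B_0$ be their coefficients of $z^{-2}$. Then
\[
\ell_1(\ell_1-1)=6(A_0+qB_0),\qquad \ell_2(\ell_2-1)=6(pA_0+B_0).
\]
In view of (a), there are three types of poles.
\begin{enumerate}
\item $y\sim z^{-2}$, and $w$ has a zero of order $n+1$, where $6p=n(n+1)$ and $n\ge2$.
\item The same with the species exchanged.
\item $(y,w)\sim(A,B)z^{-2}$, with $A,B\ne0$ given by \eqref{AB}.
\end{enumerate}

Let $T(r)=T(r,y)+T(r,w)$. Write $S(r)$ for a quantity that is $o(T(r))$ outside a set of finite measure. By \eqref{logs} and the lemma on the logarithmic derivative, $m(r,R)=S(r)$ for every polynomial $R$ in $y,w,y',w'$.

Call a type of pole \emph{essential} if its counting function is not $S(r)$. At least one type is essential, since otherwise $T(r)=S(r)$.

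\begin{lemma}\label{L2}
Let a polynomial $R$ in $y,w,y',w'$ be regular at all poles of essential types, and let it vanish at all poles of one essential type. Then $R\equiv0$.
\end{lemma}

\begin{proof}
We have $T(r,R)=S(r)$. If $R\not\equiv0$, then the counting function of that type is at most $N(r,1/R)\le T(r,R)+O(1)=S(r)$, a contradiction.
\end{proof}

The product $yw$ vanishes at poles of types 1 and 2. Since $yw\not\equiv0$, the lemma shows that type~3 is essential. In particular $p,q\ne1$, so $\lambda_3\ne6$, and $n\ge3$ at any pole of type 1 or 2. By (c), at most one of these two types occurs.

The function $s=By-Aw$ satisfies
\begin{equation}\label{s}
s''+Bc_1y'-Ac_2w'+Ba_1y-Aa_2w=6s(y+w).
\end{equation}
At a pole of type 3 it has at most a simple pole, with residue $\varrho$ say. The terms $z^{-3}$ in \eqref{s} give
\begin{equation}\label{rho}
(2-\lambda_3)\varrho=2AB(c_1-c_2).
\end{equation}
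The equality $\lambda_3=2$ is equivalent to $(3-p)(3-q)=4$. It is excluded by (b) if $c_1=c_2$, and by \eqref{rho} otherwise. Thus $\varrho$ is the same at all poles of type 3, and $\varrho=0$ exactly when $c_1=c_2$.

We show next that $s$ is constant if $c_1=c_2$. If $c_1\ne c_2$, we show that $y$ and $w$ are quadratic polynomials in a solution of a Riccati equation with constant coefficients.

\subsection{The case $\lambda_3\ne0$}

At a pole of type 3, the coefficients of $z^{j-2}$ in $y,w$ are found by inverting the matrix $(j-2)(j-3)-F'(A,B)$. For $1\le j\le5$ it is invertible, because $\lambda_3\notin\{0,2,6\}$.

Give $y,w$ weight $2$ and $y',w'$ weight $3$. Then a polynomial of weight at most $5$ has the same principal part and the same constant term at all poles of type~3.

Suppose type 1 is essential, so that type 2 does not occur. The six functions
\[
y'w,\quad yw,\quad w',\quad w,\quad ww',\quad w^2
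\]
have weight at most $5$. Their principal parts at poles of type 3 lie in a space of dimension five, so a nontrivial linear combination is regular there. At a pole of type 1 the six functions vanish to the distinct positive orders
\[
n-2,\quad n-1,\quad n,\quad n+1,\quad 2n+1,\quad 2n+2 .
\]
The combination therefore vanishes at these poles but is not identically zero. This contradicts Lemma~\ref{L2}. By symmetry, type 3 is the only essential type.

It follows that a polynomial of weight at most $5$ that vanishes at one pole of type 3 vanishes identically. If $c_1=c_2$, we apply this to $s-\kappa$ for a suitable constant $\kappa$, and get $s\equiv\kappa$.

If $c_1\ne c_2$, put $X=s/\varrho=1/z+\dots$. Each of
\[
X'+X^2,\qquad y-AX^2,\qquad w-BX^2
\]
has weight at most $4$ and at most a simple pole. Subtracting an affine function of $X$ makes it vanish at the pole, and hence identically. This gives the Riccati equation and the quadratic polynomials.

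\subsection{The case $\lambda_3=0$}

Now $p+q=2$, so only type 3 occurs. Also $B=-A$, $1-q=1/A$ and $s=B(y+w)$.

If $c_1=c_2$, then $s$ is entire, and the terms $z^{-2}$ in \eqref{s} give $a_1=a_2$. So $s''+c_1s'+a_1s=6s^2/B$. An entire solution of this equation is constant by Clunie's lemma.

Let $c_1\ne c_2$. At a pole write
\[
s=\frac\varrho z+s_0+\dots,\qquad y=\frac A{z^2}+\frac{y_1}z+y_2+\dots,\qquad w=\frac B{z^2}+\frac{w_1}z+\dots .
\]
The coefficients $y_1,w_1$ are the same at all poles. So is $s_0$, because the terms $z^{-1}$ in \eqref{s} give $Ba_1y_1-Aa_2w_1=12\varrho s_0/B$. The recursion at $j=2$ leaves only the direction $\ker F'(A,B)$ free, and the linear form $By-Aw$ does not vanish on that direction. Hence $y_2$ is also the same at all poles.

Put $X=(s-s_0)/\varrho=1/z+X_1z+\dots$. Then $R=X'+X^2$ is entire, takes the value $3X_1$ at the pole, and has $T(r,R)=S(r)$. Lemma~\ref{L2} gives
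\[
y=AX^2+y_1X-\tfrac23AR+y_2 .
\]
Substitute this and $X'=R-X^2$ into
\[
y''+c_1y'+a_1y=\frac6A\,y^2+\frac{6q}B\,ys .
\]
We get a polynomial identity in $X$ whose coefficients have characteristic $S(r)$. Since $T(r,X)\ne S(r)$, all the coefficients vanish.

In the coefficient of $X^0$ the only nonlinear term is $(2A-\frac83A)R^2$. So $R^2$ is an affine function of $R,R',R''$ with constant coefficients. By Clunie's lemma $R$ is constant. Again $X$ solves a Riccati equation, and $y$ and $w=s/B-y$ are quadratic in $X$.

\subsection{The list of solutions}

Let $c_1=c_2$ and $s\equiv\kappa$. Equation \eqref{s} reads
\[
(6\kappa-Ba_1)y+(6\kappa+Aa_2)w=0 .
\]
Either this relation is trivial, or it defines the same line as $s=\kappa$. In the first case $6\kappa=Ba_1=-Aa_2$, and in the second $\kappa=0$ and $a_1=a_2$. In the original variables the two possibilities are
\begin{align}
&d(1-\gamma_1)=\alpha(\gamma_2-1),&& u=\varphi,\quad v=1-\varphi,&& \beta=1-\gamma_1;\label{f1}\\
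&\alpha=d,&& (u,v)=\frac{(1-\gamma_1,\ 1-\gamma_2)}{1-\gamma_1\gamma_2}\,\varphi,&&\beta=1.\label{f2}
\end{align}
Here $\varphi''+c\varphi'+\beta\varphi(1-\varphi)=0$ and $\beta\ne0$.

The function $\varphi$ has a pole, so the compatibility condition of Step~1 gives $c=0$ or $c^2=25|\beta|/6$. Integrating as in \cite{AZ}, with $\xi=e^{-cz/5}$, we get
\begin{equation}\label{phi}
\varphi=\begin{cases}
\frac12+\frac6\beta\,\wp(z-z_0;\beta^2/12,g_3),& c=0,\\[2pt]
\xi^2\wp(\xi-\xi_0;0,g_3),& c^2=25\beta/6,\\[2pt]
1-\xi^2\wp(\xi-\xi_0;0,g_3),& c^2=-25\beta/6 .
\end{cases}
\end{equation}
Degenerate Weierstrass functions are allowed.

Let $c_1\ne c_2$. After adding a constant to $X$, we have $X'=X(k-X)$ for some $k\in\mathbb C$. Thus
\begin{equation}\label{X}
X=\frac{k}{1+e^{-k(z-z_0)}}\quad(k\ne0),\qquad X=\frac1{z-z_0}\quad(k=0).
\end{equation}
For a monic quadratic $\mathcal U=X^2+bX+e$ and a constant $C$, differentiation in $z$ gives
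\[
\mathcal U''+C\mathcal U'=X(X-k)\Pi,\qquad \Pi=6X^2-(4k+2C-2b)X-(k+C)b .
\]
By \eqref{ode}, the polynomial $\mathcal U=y/A$ must divide this expression for $C=c_1$. The same holds for $w/B$ with $C=c_2$. There are three possibilities.
\begin{itemize}
\item Both roots of $\mathcal U$ lie in $\{0,k\}$. This gives rows 1--3 of Table~\ref{tab2}.
\item One root $\rho$ lies outside $\{0,k\}$, so $\Pi(\rho)=0$. This gives $\rho=(3k+C)/4$ if the other root is $0$, and $\rho=(k+C)/4$ if it is $k$.
\item Neither root lies in $\{0,k\}$. Then $\mathcal U=\Pi/6$, which gives row 6.
\end{itemize}

\begin{table}[ht]
\centering
\caption{Quadratics with $\mathcal U''+C\mathcal U'=\mathcal W\,\mathcal U$, where $X'=X(k-X)$.}\label{tab2}
\medskip
\renewcommand{\arraystretch}{1.35}
\small
\begin{tabular}{|c|c|c|}\hline
$i$ & $\mathcal U_i(X;C)$ & $\mathcal W_i(X;C)$\\ \hline
1 & $X^2$ & $(X-k)(6X-4k-2C)$\\ \hline
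2 & $X(X-k)$ & $6X^2-(6k+2C)X+k(k+C)$\\ \hline
3 & $(X-k)^2$ & $X(6X-2k-2C)$\\ \hline
4 & $X\bigl(X-\frac{3k+C}4\bigr)$ & $(X-k)(6X-k-C)$\\ \hline
5 & $(X-k)\bigl(X-\frac{k+C}4\bigr)$ & $X(6X-5k-C)$\\ \hline
6 & $X^2-\frac{2k+C}2X+\frac{(k+C)(2k+C)}{12}$ & $6X(X-k)$\\ \hline
\end{tabular}
\end{table}

Hence, for some $i,j\in\{1,\dots,6\}$,
\begin{equation}\label{f3}
y=A\,\mathcal U_i(X;c_1),\qquad w=B\,\mathcal U_j(X;c_2).
\end{equation}
System \eqref{ode} is then equivalent to the two identities in $X$
\begin{equation}\label{cond}
\mathcal W_i(X;c_1)+a_1=6(y+qw),\qquad \mathcal W_j(X;c_2)+a_2=6(py+w).
\end{equation}
The terms in $X^2$ agree by \eqref{AB}. So \eqref{cond} consists of four algebraic equations for $k$ and the parameters. This proves the second main result.

\begin{theorem}\label{T2}
Assume \textup{(a)--(c)}, and let $(y,w)$ be a nonconstant meromorphic solution of \eqref{ode} with $yw\not\equiv0$.
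\begin{enumerate}
\item If $d=1$ or $c=0$, then the solution is \eqref{f1} or \eqref{f2}, with $\varphi$ given by \eqref{phi}.
\item If $d\ne1$ and $c\ne0$, then it is given by \eqref{X} and \eqref{f3}, subject to \eqref{cond}.
\end{enumerate}
Conversely, all these formulas give solutions.
\end{theorem}

For $d=1$, the two values of $\alpha$ found in \cite{KZ} are therefore the only ones possible under (a)--(c). The affine relation between $u$ and $v$, which was assumed in \cite{CD} and came from the ansatz in \cite{KZ}, is forced by meromorphy. The pair $(i,j)=(1,3)$ recovers a front of Rodrigo and Mimura \cite{RM}. The waves \eqref{ex1} and \eqref{ex2} are not of the listed forms, so some restriction on $(p,q)$ is necessary.

\section{Conclusion}

The Painlev\'e property of the traveling wave reduction of \eqref{pde} has been decided for all positive parameters and all real speeds. It holds exactly in the cases of Table~\ref{tab1}, and the general solution has been obtained in each of them. This corrects the negative conclusion of \cite{KZ} for the traveling wave equations. It does not make the partial differential system integrable, since only the speeds $0$ and $\pm5/\sqrt6$ occur.

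Under (a)--(c), all meromorphic waves with both species present have been listed. The parameters excluded by these assumptions form four curves and a discrete set in the $(p,q)$-plane. For those that do not appear in Table~\ref{tab1}, Theorem~\ref{T1} shows that some solutions are multivalued, but we have not classified the meromorphic ones.

\end{document}
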